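\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\osc}{osc}
\begin{document}

\title{Lifting and approximation for H\"ormander's vector fields\\ with less than one derivative\thanks{\textbf{AMS Classification}: 53C17, 35H20. \textbf{Keywords}: rough vector fields, lifting, nilpotent approximation, $L^p$ estimates.}}
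\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Rothschild--Stein lifting and approximation theorem for systems of step $r$ whose commutators are taken in the sense of distributions. Without drift, it suffices that the fields be Lipschitz with continuous commutators, or H\"older of exponent greater than $1-1/r$ with suitably regular commutators. The exponent $1-1/r$ cannot be lowered. A drift of weight two is also allowed. The approximating map $\Theta$ is antisymmetric and jointly $C^1$, and it approximates in both variables. We deduce the Rothschild--Stein $L^p$ estimates for nonsmooth H\"ormander's operators.
\end{abstract}

\section*{Introduction}

Let $X_0,X_1,\dots,X_n$ be real vector fields in a domain of $\R^m$. Give weight $p_0=2$ to the drift $X_0$, which may be absent, and weight $p_i=1$ to the others. Suppose that the commutators $X_{[I]}$ of weight $|I|\le r$ span $\R^m$. For smooth fields, Rothschild and Stein \cite{RS} proved $L^p$ estimates for
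\[
L=\sum_{i=1}^nX_i^2+X_0
\]
by first adding variables, so that the fields become free, and then comparing them with the left invariant fields $Y_i$ of a nilpotent group $G$. The comparison is made through a map $\Theta(y,x)$ which imitates $y^{-1}\circ x$. Since $\Theta(y,x)=-\Theta(x,y)$, kernels of the form $k(\Theta(y,x))$ can be differentiated in either variable.

Bramanti, Brandolini and Pedroni \cite{BBP} proved lifting and approximation for $X_i\in C^{r-p_i,\alpha}$, $\alpha>0$. In the coordinates $u=\Theta(y,\cdot)$ they obtain $X_{[I]}=Y_{[I]}+R_{y,[I]}$, where the coefficient of $\partial_{u_J}$ in $R_{y,[I]}$ is $O(\|u\|^{|J|-|I|+\alpha})$. Their map is not antisymmetric, and it is only H\"older continuous in $y$. In \cite{BBMP} it is shown to be $C^{1,\alpha}$ in $y$ if the fields have one more derivative, and the asymmetry is identified as the obstacle to repeating the proof of the $L^p$ estimates.

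Other results concern related questions. For equiregular structures, nilpotent approximation is known when a whole adapted frame, including its fields of top weight, is $C^{1,\alpha}$ (Karmanova--Vodopyanov \cite{KV}) or $C^1$ (Greshnov; see the account in \cite{Ba}). Selivanova \cite{Se} treats nonregular weighted systems of class $C^{2r+1}$. Montanari and Morbidelli \cite{MM1,MM2} prove ball-box theorems, in \cite{MM2} for $C^1$ fields whose horizontal derivatives of order $r-1$ are horizontally Lipschitz. They point out that it would be desirable to remove the $C^1$ hypothesis, and that uniqueness of integral curves would then be lost. T\"ureli \cite{T} has a ball-box theorem for certain nondifferentiable bundles of corank one and step two.

We improve both the hypothesis and the conclusion of \cite{BBP}. Our Assumptions (H), stated in \S\ref{ss:ass}, include the following cases:
\begin{itemize}
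\item[(a)] $X_i\in C^{r-p_i}$, with no H\"older condition;
\item[(b)] no drift, $X_i$ Lipschitz, and $X_{[I]}$ continuous for $|I|\le r$;
\item[(c)] no drift, $X_{[I]}$ H\"older of some exponent greater than $1-|I|/r$ for $|I|<r$, and continuous for $|I|=r$.
\end{itemize}
In case (c) integral curves need not be unique. The results are these.

(1) The fields can be lifted to free fields in the same class (Thm.~\ref{t:lift}).

(2) Free fields admit an antisymmetric, jointly $C^1$ map $\Theta$ (Thm.~\ref{t:approx}). \emph{Every} coefficient of $R_{y,[I]}$ is $o(\|u\|^{r-|I|})$, and it is $O(\|u\|^{r-|I|+\alpha})$ under a quantitative form of (H) which contains the hypothesis of \cite{BBP}. Higher and mixed derivatives of $\Theta$ are estimated too.

(3) For every $r\ge2$, the exponent $1-1/r$ required of the $X_i$ in (c) cannot be lowered, even for the qualitative form of the approximation (Thm.~\ref{t:sharp}).

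(4) If the fields are Lipschitz and (H) holds with $\alpha>0$, then $\|X_iX_jf\|_p+\|X_0f\|_p\le C(\|Lf\|_p+\|f\|_p)$ for test functions $f$ and $1<p<\infty$ (Thm.~\ref{t:Lp}). This covers the operators of \cite{BBMP}.

Euclidean smoothness of $\Theta$ in $x$, which holds in \cite{BBP}, has to be given up for antisymmetry (Remark~\ref{r:trade}). We do not decide the endpoint exponent $1-1/r$. Nor do we claim that our conditions on the drift, or on the intermediate commutators, are optimal.

The plan is as follows. In \S1 we mollify the fields at a length depending on a scale $\delta$, and show that their flows define an action of $G$ up to errors $o(\delta^r)$. Commutators of flows are used as in \cite{NSW,MM1,MM2,FR}. Mollification of distributional brackets of H\"older fields appears in Yao's work on the Frobenius theorem \cite{Y}. In \S2 we construct functions which can be differentiated many times along the $X_i$, by an infinite product of averages and a Campanato iteration. They replace polynomials in the lifting procedure of H\"ormander and Melin \cite{HM}. In \S3 we glue charts of all scales, in the manner of Whitney, to obtain $\Theta$. The $L^p$ estimates are in \S4.

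\section{Flows of rough vector fields}

\subsection{Assumptions and notation}\label{ss:ass}

For $I=(i_1,\dots,i_k)$ put $|I|=\sum p_{i_j}$, $X_I=X_{i_1}\cdots X_{i_k}$ and $X_{[I]}=[X_{i_1},[\dots,X_{i_k}]]$. The class $C^{0,a}$ consists of locally H\"older functions; it means continuous for $a=0$ and Lipschitz for $a=1$. Let $f^\varepsilon$ be a standard mollification of $f$ at length $\varepsilon$. We define
\[
[X,Z]=\lim_{\varepsilon\to0}[X^\varepsilon,Z^\varepsilon]\quad\text{in the sense of distributions.}
\]
We recall Young's product theorem (see \cite[\S2.8]{BCD}): if $a+b>1$, then $(f,g)\mapsto f\partial g$ extends to a bounded local bilinear map from $C^{0,a}\times C^{0,b}$ to distributions, continuous under uniform convergence of bounded sequences. If $\{a,b\}=\{0,1\}$, the product is defined directly or as $\partial(fg)-g\partial f$. In all these cases
\begin{equation}\label{e:young}
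|f^\varepsilon\partial g^\varepsilon-(f\partial g)^\varepsilon|(x)\le C\varepsilon^{a+b-1}[f]_a[g]_b ,
\end{equation}
where the seminorms are taken on $\{|x'-x|<2\varepsilon\}$ and $[\,\cdot\,]_0$ is the oscillation. Indeed, the left side is unchanged when constants are added to $f$ and $g$, and one rescales to $\varepsilon=1$.

\medskip
\noindent\textbf{Assumptions (H).} Let $n\ge1$, $r\ge2$ and $\alpha\in[0,1]$. There are $\kappa\in[0,1/r]$ and $\beta\in(0,1]$, with $\beta=\alpha$ if $\alpha>0$, such that the following hold locally in $\Omega\subset\R^m$.
\begin{itemize}
\item[(H1)] $X_i\in C^{0,1-\kappa(1-\beta)}$ if $p_i<r$; $X_{[I]}\in C^{0,\kappa(r-|I|+\beta)}$ if $|I|<r$; and $X_{[I]}$ is continuous if $|I|=r$.
\item[(H2)] The $X_{[I]}$, $|I|\le r$, span $\R^m$ at each point.
\item[(H3)] If $\alpha>0$, the $X_{[I]}$ with $|I|=r$ are $\alpha$-H\"older for the distance $d$ below.
\item[(H4)] If there is a drift and $r=2$, then $X_0\in C^{0,\alpha}$. If there is a drift and $r\ge3$, the $X_{[I]}$ with $|I|=r-1$ are uniformly $\frac{1+\beta}2$-H\"older along the integral curves of $X_0$.
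\end{itemize}

Condition (H1) is read by induction on $|I|$: the regularity at lower weights makes the next bracket a well defined distribution. As in \cite{NSW}, $d(x,y)$ is the infimum of the $\delta$ for which $x$ and $y$ are joined in unit time by a solution of $\gamma'=\sum_{|I|\le r}a_I(t)X_{[I]}(\gamma)$ with $|a_I|\le\delta^{|I|}$. Its balls are denoted by $B(x,\delta)$. Continuity and (H2) give, locally, $c|x-y|\le d(x,y)\le C|x-y|^{1/r}$.

Cases (a) and (b) above have $\alpha=\kappa=0$, and case (c) has $\alpha=0$, $\kappa=1/r$. The hypothesis of \cite{BBP} implies (H) with the same $\alpha$ and with $\kappa=0$.

\begin{remark}
For $0<\beta<1$ consider, near $0\in\R^3$,
\[
X_1=\partial_{x_1},\qquad X_2=\partial_{x_2}+\big(x_1^{r-1}+(x_1^{2r}+z^2)^{(r-1+\beta)/2r}\big)\partial_z .
\]
Give $x_1,z$ the degrees $1,r$. The coefficient of $\partial_z$ in a commutator of weight $k$ is $cx_1^{r-k}$ plus homogeneous functions of degrees at least $r-k+\beta$, smooth off $x_1=z=0$. So we are in case (c), although $X_2$ has several integral curves through $0$.
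\end{remark}

If $\alpha>0$ put $\omega(t)=t^\alpha$. If $\alpha=0$, we may assume $\beta\le1/2$, and we let $\omega(t)\ge t^\beta$ be a concave modulus of continuity for all the $X_{[I]}$. Set
\[
\eta(\delta)=\delta^r\omega(\delta).
\]
We write $\eta$ when the scale is $\delta$. Throughout, points lie in a small neighborhood of a given $x_0$, which may be shrunk finitely many times, and scales are small. The symbols $O$ and $o$ refer to Euclidean norms and are uniform in the points.

Let $\cT$ be the free associative algebra on letters $e_i$ of weights $p_i$, modulo words of weight greater than $r$. Let $\cT_+$ be the span of the nonempty words $e_I$, and $\g\subset\cT_+$ the Lie algebra generated by the $e_i$. This is the free nilpotent Lie algebra of weighted step $r$. Put $N=\dim\g$, and denote by $|A|$ the weight of a homogeneous $A\in\g$.

The group $G$ is $\g$ with the law $\exp(u\circ v)=\exp u\exp v$, so $u^{-1}=-u$. It has dilations $D_\delta$ and homogeneous dimension $Q$. We denote by $Y_A$ the left invariant field equal to $A$ at $0$, and put $Y_i=Y_{e_i}$. If $(\exp u)_J$ is the coefficient of $e_J$ in $\exp u$, then
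\begin{equation}\label{e:exp}
Y_I(\exp u)_J\big|_{u=0}=\delta_{IJ}\qquad(|I|,|J|\le r),
\end{equation}
because $Y_I\exp u=(\exp u)e_I$. By \cite{HS} there is a symmetric subadditive homogeneous norm $\|\cdot\|$ on $G$ whose unit ball is a Euclidean ball. Degrees of polynomials on $G$ are always weighted.

\subsection{Transport of commutators}

It is not yet clear that the $X_{[I]}$ satisfy the linear identities of $\g$, since the bracket of two commutators may be undefined. So we begin with the linear map $w\mapsto X_{[w]}$ on $\cT_+$ which sends $e_I$ to $X_{[I]}$. At scale $\delta$ we write $Z_w=X_{[D_\delta w]}$.

If $\kappa>0$ let $\varepsilon=\delta^{1/\kappa}\le\delta^r$. If $\kappa=0$ choose $\varepsilon\le\delta^r$, continuously in $\delta$, so that each $X_{[I]}$ oscillates by at most $\delta^{r+1}$ on Euclidean balls of radius $2\varepsilon$. Put $W_i=X_i^\varepsilon$, except that $W_0=X_0^\delta$ when $r=2$. Assumptions (H) and (\ref{e:young}) give
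\begin{gather}
\delta^{|I|}|X_{[I]}(x)-X_{[I]}(x')|\le C\eta\quad\text{if }|x-x'|\le C\varepsilon,\label{e:a}\\
\delta^{p_i}|W_i-X_i|\le C\eta,\quad \delta^{p_i}|\nabla W_i|\le C\delta^\beta,\quad \delta^2|\nabla W_0|\le C\delta\omega(\delta),\label{e:b}\\
\delta^{p_i+|I|}\big|[W_i,X_{[I]}^\varepsilon]-X_{[iI]}\big|\le C\eta\quad\text{if }p_i+|I|\le r.\label{e:c}
\end{gather}
For (\ref{e:c}), the right side of (\ref{e:young}) is $O(\delta^{r-|I|-1+2\beta})$ if $\kappa>0$ and $O(\delta^{r+1})$ if $\kappa=0$.

A \emph{string} is a list $\mathbf s=((i_1,t_1),\dots,(i_l,t_l))$. Let $\Phi_{\mathbf s}$ be the map which follows $\delta^{p_{i_j}}W_{i_j}$ for time $t_j$, for $j=1,\dots,l$ in this order. Let $g_{\mathbf s}=\exp(t_1e_{i_1})\cdots\exp(t_le_{i_l})$. Constants may depend on bounds for $l$ and the $|t_j|$.

\begin{lemma}\label{l:transport}
We have $\nabla\Phi_{\mathbf s}=\Id+O(\delta^\beta)$, $d(x,\Phi_{\mathbf s}x)\le C\delta$, and for bounded $w\in\cT_+$
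\[
(\Phi_{\mathbf s})_*Z_w=Z_{g_{\mathbf s}^{-1}w}+O(\eta).
\]
\end{lemma}

\begin{proof}
It suffices to treat the flow $\Phi_t$ of one field $\delta^{p_i}W_i$. The first claim follows from (\ref{e:b}). By Peano's theorem $\delta^{p_i}X_i$ has an integral curve $\gamma$ from $x$, and Gronwall's inequality gives
\[
|\Phi_tx-\gamma(t)|\le C\delta^{p_i}\sup|W_i-X_i|\le C\eta .
\]
This proves the second claim. We prove $\Phi_t^*Z_{e_I}=Z_{\exp(te_i)e_I}+O(\eta)$ by descending induction on $|I|$.

If $|I|=r$, it follows from the first two claims, since $X_{[I]}$ has modulus of continuity $C\omega$ for $d$.

Let $|I|=r-1$ and $i=0$. Now $\nabla\Phi_t=\Id+O(\delta\omega(\delta))$, so we need $|X_{[I]}(\Phi_tx)-X_{[I]}(x)|\le C\delta\omega(\delta)$. For $r=2$ this holds because $X_{[I]}\in C^{0,(1+\beta)/2}$ and $|\Phi_tx-x|\le C\delta^2$. For $r\ge3$ we have $\delta^2|W_0-X_0|\le C\varepsilon$, so it follows from (\ref{e:a}) and (H4) applied to $\gamma$.

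In the remaining cases $p_i+|I|\le r$. By (\ref{e:c}) and the inductive hypothesis,
\[
\frac d{dt}\Phi_t^*(\delta^{|I|}X_{[I]}^\varepsilon)=\Phi_t^*Z_{e_ie_I}+O(\eta)=Z_{\exp(te_i)e_ie_I}+O(\eta).
\]
Integrate, and remove the mollification by (\ref{e:a}).
\end{proof}

Consider strings $\mathbf s(t)$ with fixed letters and with times depending smoothly on $t$. Call $w(t)\in\cT_+$ a \emph{velocity} if $\partial_t\Phi_{\mathbf s}=Z_w\circ\Phi_{\mathbf s}+O(\eta)$. The string $(i,t)$ has velocity $e_i$. By Lemma~\ref{l:transport} and the chain rule, velocities of concatenations and inverses are given by
\begin{equation}\label{e:rules}
w_{\mathbf{ab}}=g_{\mathbf b}^{-1}w_{\mathbf a}+w_{\mathbf b},\qquad w_{\mathbf a^{-1}}=-g_{\mathbf a}w_{\mathbf a}.
\end{equation}
So if $\mathbf a$ is constant, $\langle\mathbf a,\mathbf b\rangle=\mathbf a^{-1}\mathbf b^{-1}\mathbf{ab}$ has velocity $(1-g_{\mathbf b}^{-1}g_{\mathbf a}^{-1}g_{\mathbf b})w_{\mathbf b}$. Define $\mathbf c_{(i)}(t)=(i,t)$ and $\mathbf c_{iI}(t)=\langle(i,1),\mathbf c_I(t)\rangle$. By induction, up to terms of weight greater than $|I|$, we have $g_{\mathbf c_I(t)}=1+te_{[I]}$ and $\mathbf c_I$ has velocity $e_I$. Moreover $g_{\mathbf c_I(0)}=1$ and $\Phi_{\mathbf c_I(0)}=\id$.

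\begin{lemma}[Jacobi identities]\label{l:jacobi}
Let $\pi:\cT_+\to\g$ be the linear map with $\pi(e_I)=e_{[I]}$. There is a linear map $A\mapsto X_A$ on $\g$ such that $X_{[w]}=X_{\pi(w)}$.
\end{lemma}

\begin{proof}
Let $k=|I|+|J|\le r$. The string $\langle\mathbf c_I(1),\mathbf c_J(t)\rangle$ gives the identity at $t=0$, and has velocity $e_{[I]}e_J$ up to higher weights. At $t=1$ it therefore gives the map
\[
x\mapsto x+\delta^kX_{[e_{[I]}e_J]}(x)+o(\delta^k).
\]
Exchanging $I$ and $J$ gives the inverse map. Hence
\begin{equation}\label{e:skew}
X_{[e_{[I]}e_J]}=-X_{[e_{[J]}e_I]}.
\end{equation}
Let $V_k$ be the real span of the $X_{[I]}$ with $|I|=k$, and let $V$ be the formal direct sum of $V_1,\dots,V_r$. The algebra $\cT$ acts on $V$, with $e_i$ acting as the bracket with $X_i$, or as zero if the weight would exceed $r$. For homogeneous $v,w$ put $\{X_{[v]},X_{[w]}\}=\pi(v)X_{[w]}=X_{[\pi(v)w]}$. This depends on $w$ only through $X_{[w]}$, so by (\ref{e:skew}) it is a well defined antisymmetric product on $V$. The relation $\pi(\pi(v)w)=[\pi(v),\pi(w)]$ is its Jacobi identity. The universal property of $\g$ now gives a homomorphism $\g\to V$ sending $e_{[I]}$ to $X_{[I]}$.
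\end{proof}

We write $\bX(x)$ for the surjective linear map $A\mapsto X_A(x)$. The fields are \emph{free} (up to weight $r$) at $x$ if $\bX(x)$ is bijective.

\subsection{An approximate action of the group}

Fix a basis $e_{[I_1]},\dots,e_{[I_N]}$ of $\g$, and consider $\mathbf s=\mathbf c_{I_1}(t_1)\cdots\mathbf c_{I_N}(t_N)$. The $j$-th coordinate of $\log g_{\mathbf s}$ is $t_j$ plus a polynomial in the $t_l$ with $|I_l|<|I_j|$. Solving this triangular system gives strings $\mathbf s(v)$, smooth in $v\in\g$, with $g_{\mathbf s(v)}=\exp v$. Put
\[
F_\delta(x,D_\delta v)=\Phi_{\mathbf s(v)}(x),\qquad\text{so that }F_\delta(x,0)=x.
\]
Below, $M$ is an arbitrary fixed number, on which constants and the range of $\delta$ may depend. The velocities given by (\ref{e:rules}) satisfy $\pi(w)=g_{\mathbf s}^{-1}\partial_tg_{\mathbf s}$, because $\pi(g_{\mathbf s}w)=g_{\mathbf s}\pi(w)g_{\mathbf s}^{-1}$. Applying this to $t\mapsto\mathbf s(v\circ tA)$ we get, with $Y_a$ acting on $u$,
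\begin{equation}\label{e:main}
Y_aF_\delta(x,u)=X_a(F_\delta(x,u))+O(\eta)\qquad(\|u\|,\|a\|\le M\delta).
\end{equation}
Dividing the formula of Lemma~\ref{l:transport} for $w=e_I$ by $\delta^{|I|}$, and then using (\ref{e:main}), we also find
\begin{equation}\label{e:jac}
\bX(F_\delta(x,u))=\bX(x)+O(\omega(\delta)),\qquad \nabla_uF_\delta(x,u)=\bX(x)+O(\omega(\delta)).
\end{equation}

The next lemma takes the place of uniqueness of integral curves.

\begin{lemma}\label{l:path}
Let $\gamma:[0,1]\to\Omega$ be absolutely continuous, with $\gamma(0)=F_\delta(x,u)$ and $|\gamma'-X_{a(t)}(\gamma)|\le M\eta$, where $\|u\|,\|a(t)\|\le M\delta$. Let $h'=Y_{a(t)}(h)$, $h(0)=0$. Then $\gamma(1)=F_\delta(x,u')$ for some $u'=u\circ h(1)+O(\eta)$.
\end{lemma}

\begin{proof}
By homogeneity $\|u\circ h(t)\|\le C_1\delta$. On the ball $\|v\|\le2C_1\delta$, the matrix $J=\nabla_uF_\delta(x,\cdot)$ has a smooth bounded right inverse $J^+$, by (\ref{e:jac}). Solve
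\[
v'=Y_a(v)+J^+(v)\big(\gamma'-J(v)Y_a(v)\big),\qquad v(0)=u.
\]
While $v$ stays in the ball, $F_\delta(x,v(t))=\gamma(t)$. The last term is then $O(\eta)$ by (\ref{e:main}), so $v(t)=u\circ h(t)+O(\eta)$. As $\eta=o(\delta^r)$, the solution never leaves the ball.
\end{proof}

In particular,
\begin{equation}\label{e:onto}
B(x,M\delta)\subset\{F_\delta(x,u):\|u\|\le C\delta\}.
\end{equation}
Define $x\cdot u=F_{\|u\|}(x,u)$ and $x\cdot0=x$. This map and its $x$-gradient are jointly continuous, and
\begin{equation}\label{e:dot}
\nabla_x(x\cdot u)=\Id+O(\|u\|^\beta),\qquad d(x,x\cdot u)\le C\|u\|.
\end{equation}
Apply Lemma~\ref{l:path} to $\gamma(t)=F_{\|v\|}(F_\delta(x,u),tv)$ with $a(t)=v$. It gives $F_\delta(x,u)\cdot v=F_\delta(x,u\circ v)+O(\eta)$. Hence, for $\|u\|,\|v\|\le M\delta$,
\begin{equation}\label{e:action}
F_\delta(x,u)=x\cdot u+O(\eta),\qquad (x\cdot u)\cdot v=x\cdot(u\circ v)+O(\eta).
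\end{equation}

\section{Lifting}

\subsection{Regular functions}

Set $s=r+\alpha/2$ if $\alpha>0$, and $s=r-1/2$ if $\alpha=0$. Then $s$ is not an integer, $r-1+\beta\le s<r+1$, and $\eta(\lambda\delta)\le\lambda^s\eta(\delta)$ for $\lambda\le1$.

\begin{definition}
A $C^1$ function $f$ belongs to $\cR$ if for each $x$ there is a polynomial $P_x$ on $G$, of degree less than $s$, such that $|f(x\cdot u)-P_x(u)|\le C\|u\|^s$ for small $u$, locally uniformly in $x$.
\end{definition}

The class $\cR$ is an algebra, and $f\mapsto P_x$ is multiplicative modulo degrees greater than $s$. For a continuous $f$, the equation $X_Af=g$ will mean that $(f\circ\gamma)'=g\circ\gamma$ for \emph{every} integral curve $\gamma$ of $X_A$. The Leibniz and chain rules hold for these derivatives.

\begin{lemma}\label{l:calc}
Let $f\in\cR$ and $|I|<s$.
\begin{itemize}
\item[(i)] $X_If(x)$ exists and equals $Y_IP_x(0)$. Likewise $X_Af(x)=Y_AP_x(0)$ if $|A|<s$.
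\item[(ii)] $X_If$ is H\"older continuous with exponent $\min(1,s-|I|)$ for $d$, with exponent $\min(1,\frac{s-|I|}r)$ for the Euclidean distance, and with exponent $\min(1,\frac{s-|I|}2)$ along the integral curves of $X_0$.
\item[(iii)] If $p_i+|I|\le r-1$, the Young product $X_i\cdot\nabla(X_If)$ equals $X_iX_If$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $f_I(x)=Y_IP_x(0)$. The coefficients of $P_x$ are locally bounded. Suppose $\|u\|\le C\delta$ and $x'=x\cdot u+O(\eta)$. By (\ref{e:action}), $P_{x'}(v)=P_x(u\circ v)+O(\delta^s)$ for $\|v\|\le\delta$. Equivalence of norms on polynomials gives
\begin{equation}\label{e:taylor}
f_I(x')=(Y_IP_x)(u)+O(\delta^{s-|I|}).
\end{equation}
By Lemma~\ref{l:path}, this applies in three situations:
\begin{itemize}
\item $x'$ is reached from $x$ along $X_A$ in time $t$, with $u=tA$ and $\delta=|t|^{1/|A|}$;
\item $\delta=2d(x,x')$;
\item $\delta=|x-x'|^{1/r}$ and $|u|\le C|x-x'|$, by taking for $\gamma$ the segment.
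\end{itemize}
These give (ii). The first also gives $X_Af_I(x)=Y_AY_IP_x(0)$ when $|A|+|I|<s$, and hence (i).

For (iii), let $\Phi_\tau$ be the flow of $\delta^{p_i}W_i$. In the sense of distributions,
\[
W_i\cdot\nabla\int_0^1f_I\circ\Phi_\tau\,d\tau=\delta^{-p_i}(f_I\circ\Phi_1-f_I).
\]
As $\delta\to0$ the right side tends uniformly to $f_{iI}$, by Lemma~\ref{l:path} and (\ref{e:taylor}). On the left, $W_i\to X_i$ and the integral tends to $f_I$, uniformly. They are bounded in H\"older classes whose exponents add up to more than $1$. So the left side tends to the Young product.
\end{proof}

\subsection{Construction of regular functions}

Under (H) the coordinate functions need not belong to $\cR$. The following proposition provides a substitute.

\begin{proposition}\label{p:reg}
For small $\delta$ there is a linear operator $S_\delta$ with the following properties. Let $f\in C^\infty(\R^m)$ and $|\nabla f|\le\ell$. Then $S_\delta f\in\cR$ on a fixed neighborhood of $x_0$, and
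\begin{equation}\label{e:grad}
|\nabla S_\delta f(x)-\nabla f(x)|\le C\osc_{B(x,C\delta)}\nabla f+C\ell\delta^\beta .
\end{equation}
If at some $x$ we have $|f(x\cdot u)-P(u)|\le a$ for $\|u\|\le2\delta$, where $P$ is a polynomial of degree at most $r$, then
\begin{equation}\label{e:jet}
|X_IS_\delta f(x)-Y_IP(0)|\le C\delta^{-|I|}(a+\ell\eta)\qquad(0\le|I|<s).
\end{equation}
\end{proposition}

\begin{proof}
\emph{1. Averaging.} Let $\lambda\le1/4$ be chosen below, and put $\delta_k=\lambda^k\delta$, $\eta_k=\eta(\delta_k)$. Fix a smooth probability density supported in $\|u\|\le1/2$, and let $\phi_k$ be its image under $D_{\delta_k}$. Let $u_0,u_1,\dots$ be independent random points of $G$ with densities $\phi_k$. Define $f_0=f$ and $f_{k+1}(x)=\E f_k(x\cdot u_k)$. Then
\[
f_{l+1}=\E\,f_k\circ\Psi_{k,l},\qquad \Psi_{k,l}(x)=(\cdots((x\cdot u_l)\cdot u_{l-1})\cdots)\cdot u_k .
\]
The product $\prod(1+C\delta_j^\beta)$ converges, and $\|u_l\circ\dots\circ u_j\|\le\delta_j$. So (\ref{e:dot}) and (\ref{e:action}) give, uniformly in $l$ and $\lambda$,
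\begin{gather*}
\nabla\Psi_{k,l}=\Id+O(\delta_k^\beta),\qquad d(x,\Psi_{k,l}x)\le C\delta_k,\\
\Psi_{k,l}(x)=x\cdot(u_l\circ\dots\circ u_k)+O(\eta_k).
\end{gather*}
Hence $|\nabla f_k|\le C\ell$, and $f_k$ converges uniformly to a function $S^0_\delta f$. For $l\ge k$, the gradient $\nabla f_{l+1}$ differs by $O(\ell\delta_k^\beta)$ from $\E(\nabla f_k)\circ\Psi_{k,l}$. The gradients are therefore equicontinuous, and $S^0_\delta f\in C^1$. Taking $k=0$ gives (\ref{e:grad}) for $S^0_\delta$.

\emph{2. Iteration.} Fix $x$, and start from $P_0=P$, $a_0=a$. Suppose that $\deg P_k\le r$, and that $R(u)=f_k(x\cdot u)-P_k(u)$ is bounded by $a_k$ for $\|u\|\le2\delta_k$. For $\|v\|\le\delta_k$, (\ref{e:action}) gives
\begin{gather*}
f_{k+1}(x\cdot v)=\E P_k(v\circ u_k)+H(v)+O(\ell\eta_k),\\
H(v)=\int R(w)\phi_k(v^{-1}\circ w)\,dw .
\end{gather*}
Each derivative of $H\circ D_{\delta_k}$ is $O(a_k)$ on the unit ball. Let $H_k$ be the Taylor polynomial of $H$ of weighted degree $r$, and put $P_{k+1}(v)=\E P_k(v\circ u_k)+H_k(v)$. The hypothesis then holds at the next scale, with
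\[
a_{k+1}=C_0\lambda^{r+1}a_k+C_0\ell\eta_k ,
\]
where $C_0$ does not depend on $\lambda$. Fix $\lambda$ so that $C_0\lambda^{r+1}\le\lambda^s/2$. We obtain $a_k+\ell\eta_k\le Cb\lambda^{ks}$, where $b=a+\ell\eta$.

\emph{3. The limit.} Let $z_k=\lim_lu_l\circ\dots\circ u_k$ and $\widehat P_k(v)=\E P_k(v\circ z_k)$. By Step 1, for $\|v\|\le\delta_k$,
\begin{gather*}
S^0_\delta f(x\cdot v)=\widehat P_k(v)+O(b\lambda^{ks}),\\
\widehat P_{k+1}(v)-\widehat P_k(v)=\E H_k(v\circ z_{k+1})=O(b\lambda^{ks}).
\end{gather*}
So the coefficients of degree $j$ of $\widehat P_{k+1}-\widehat P_k$ are $O(b\delta^{-j}\lambda^{k(s-j)})$. The part of $\widehat P_k$ of degree less than $s$ converges to a polynomial $\widehat P$. Summing the geometric series, over $l\ge k$ for $j<s$ and over $l<k$ for $j>s$, we get
\[
S^0_\delta f(x\cdot v)=\widehat P(v)+O(\|v\|^s),\qquad |Y_I(\widehat P-\widehat P_0)(0)|\le Cb\delta^{-|I|}\quad(|I|<s).
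\]
The first constant depends on $\delta$, on $b$, and on the nonconstant part of $P$. At every $x$ we can take $P=f(x)$ and $a=C\ell\delta$, so $S^0_\delta f\in\cR$. By Lemma~\ref{l:calc}, (\ref{e:jet}) holds for $S^0_\delta$ with $\widehat P_0$ in place of $P$.

\emph{4. Correction.} The law of $D_{1/\delta}z_0$ does not depend on $\delta$. So $\widehat P_0$ is a polynomial of degree at most $r$ in $\delta$, equal to $P$ at $\delta=0$. Choose $c_0,\dots,c_r$ with $\sum_jc_j=1$ and $\sum_jc_j2^{-jl}=0$ for $1\le l\le r$. Then $S_\delta=\sum_jc_jS^0_{2^{-j}\delta}$ has the required properties.
\end{proof}

\subsection{The lifting theorem}

We can now follow the scheme of \cite{HM}, whose weighted form is in \cite{BBP}.

\begin{lemma}\label{l:jets}
Let $k\le r$, and suppose that $\bX(x_0)$ is injective on the span $\g_{<k}$ of the elements of weight less than $k$. Then the numbers $X_Jf(x_0)$, $0\le|J|<k$, can be prescribed arbitrarily with $f\in\cR$.
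\end{lemma}

\begin{proof}
The polynomials $P_{x_0}$, $f\in\cR$, form a unital subalgebra of the polynomials modulo degrees $\ge k$. The linear part of $P_{x_0}$ is $A\mapsto X_Af(x_0)$. By (\ref{e:grad}), the map $S_\delta(\id)$ has invertible Jacobian for small $\delta$, and its components lie in $\cR$. So every linear form on $\g_{<k}$ is the linear part of an element of the subalgebra without constant term. Such elements generate the whole algebra, since its maximal ideal is nilpotent. Now use (\ref{e:exp}).
\end{proof}

\begin{theorem}[Lifting]\label{t:lift}
Assume (H) and let $x_0\in\Omega$. Near $(x_0,0)\in\R^m\times\R^{N-m}$ there are vector fields
\[
\widetilde X_i=X_i+\sum_{j=1}^{N-m}b_{ij}(x,t_1,\dots,t_{j-1})\,\partial_{t_j},\qquad b_{ij}\in C^1,
\]
which are free and satisfy (H) with the same $r$, $\alpha$ and $\kappa$.
\end{theorem}

\begin{proof}
It suffices to add one variable when $m<N$, preserving (H). Take $b_i\in\cR$ and put $\widetilde X_i=X_i+b_i(x)\partial_t$. Write each $A\in\g$ as $\sum c^A_{J,j}e_Je_j$, where $J$ may be empty, and set $b_A=\sum c^A_{J,j}X_Jb_j$. If $p_i+|A|\le r$, Lemma~\ref{l:calc}(i) and (iii) give
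\[
X_i\cdot\nabla b_A-X_A\cdot\nabla b_i=b_{[e_i,A]} .
\]
By induction, $\widetilde X_{[I]}=X_{[I]}+b_{e_{[I]}}\partial_t$.

The words $J$ occurring in $b_A$ satisfy $|J|\le|A|-1$, so $s-|J|\ge r-|A|+\beta$. Lemma~\ref{l:calc}(ii) thus gives (H1), (H3) and (H4) for the $\widetilde X_i$. Here we use that $b_i\in C^1$, and that admissible curves for the lifted fields project to admissible curves with the same controls.

It remains to arrange (H2). Let $k\le r$ be the least integer for which $\bX(x_0)$ annihilates some $A\ne0$ in $\g_{<k+1}$. The coefficients $c^A_{J,j}$ are not all zero, and they involve only $|J|<k$. By Lemma~\ref{l:jets} we can choose the $b_j$ so that $b_A(x_0)\ne0$. Then $\widetilde X_A(x_0,0)$ is a nonzero multiple of $\partial_t$. So the lifted commutators span $\R^{m+1}$ at $(x_0,0)$, and hence nearby.
\end{proof}

\section{Approximation}

In \S\S3.1--3.2 the fields are free, so $m=N$. Call an operator $\cX$ \emph{admissible} if it is $X_{[I]}$ with $|I|\le r$, or $X_I$ with $0\le|I|<s$. Thus words of weight up to $r$ are admissible if $\alpha>0$, and up to $r-1$ if $\alpha=0$. Put $|\cX|=|I|$. Let $\cY$ be the same expression in the $Y_i$, and $\overline\cY$ the same expression in the right invariant fields $\overline Y_ih(u)=\frac d{dt}h((-te_i)\circ u)|_{t=0}$.

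\subsection{Charts at a fixed scale}

By (\ref{e:jac}), $E=F_\delta(z,\cdot)$ is uniformly bi-Lipschitz on the convex set $\|w\|\le M\delta$. With (\ref{e:onto}) and Lemma~\ref{l:transport}, this gives $|B(z,\delta)|\simeq\delta^Q$.

For nearby $x\ne y$, put $\rho=2d(x,y)$ and choose $\Lambda=\Lambda(y,x)$ with $x=F_\rho(y,\Lambda)$ and $\|\Lambda\|\le C\rho$. Put $\Lambda(x,x)=0$. Since $x=y\cdot\Lambda+O(\eta(\rho))$, we have $d(x,y)\le C\|\Lambda\|+o(\rho)$. So for some $c_0\ge1$,
\begin{equation}\label{e:Lam}
c_0^{-1}d(x,y)\le\|\Lambda(y,x)\|\le c_0\,d(x,y).
\end{equation}
If $y=E(w)$ and $x=E(w')$, then $x=E(w\circ\Lambda)+O(\eta)$ by (\ref{e:action}). Therefore
\begin{equation}\label{e:Lam2}
\Lambda(E(w),E(w'))=w^{-1}\circ w'+O(\eta)\qquad(\|w\|,\|w'\|\le M\delta).
\end{equation}

\begin{lemma}\label{l:chart}
Fix $M$. For each $z$ and each small $\delta$ there is a $G$-valued map $\theta$, with components in $\cR$, such that $\theta(z)=O(\eta)$ and, for $x,y\in B(z,M\delta)$ and admissible $\cX$,
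\begin{gather}
\theta(y)^{-1}\circ\theta(x)=\Lambda(y,x)+O(\eta),\label{e:ch1}\\
\cX\theta(x)=(\cY\,\id)(\theta(x))+O(\delta^{-|\cX|}\eta).\label{e:ch2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $M'$ large compared with $M$. Invert $E$ on $\|w\|\le2M'\delta$, extend the inverse to a Lipschitz map on $\R^N$, and mollify at a sufficiently small length. We get a smooth $f$ with $|\nabla f|\le C$ and
\[
f(E(w))=w+O(\eta),\quad \nabla f(E(w))=\bX(z)^{-1}+O(\omega(\delta))\quad(\|w\|\le M'\delta).
\]
Put $\theta=S_\delta f$. Let $x=E(w)\in B(z,M\delta)$. For $\|u\|\le2\delta$, (\ref{e:action}) gives $f(x\cdot u)=w\circ u+O(\eta)$, and $w\circ u$ is a polynomial of degree at most $r$ in $u$. By (\ref{e:jet}),
\[
X_I\theta(x)=(Y_I\,\id)(w)+O(\delta^{-|I|}\eta)\qquad(0\le|I|<s).
\]
In particular $\theta(x)=w+O(\eta)$, so (\ref{e:ch1}) follows from (\ref{e:Lam2}). We also get (\ref{e:ch2}) for $|\cX|<s$, using Lemma~\ref{l:calc}(i) for commutators. The remaining case is $\alpha=0$ and $\cX=X_A$ with $|A|=r$. Then $Y_A\id=A$, and $X_A\theta=A+O(\omega(\delta))$ by (\ref{e:grad}) and (\ref{e:jac}).
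\end{proof}

\subsection{The map $\Theta$}

\begin{theorem}[Approximation]\label{t:approx}
Let the $X_i$ be free and satisfy (H). Each point has a neighborhood $U$ and a map $\Theta:U\times U\to G$ with the following properties.
\begin{itemize}
\item[(i)] $\Theta\in C^1(U\times U)$ and $\Theta(y,x)=-\Theta(x,y)$. Each $\Theta_y=\Theta(y,\cdot)$ is a $C^1$ diffeomorphism of $U$ onto a neighborhood of $0$.
\item[(ii)] For $|I|\le r$ and $f\in C^1(G)$,
\[
X_{[I]}(f\circ\Theta_y)=(Y_{[I]}f+R_{y,[I]}f)\circ\Theta_y ,
\]
where every coefficient of $R_{y,[I]}$ is continuous in $(y,u)$ and bounded by $C\|u\|^{r-|I|}\omega(\|u\|)$.
\item[(iii)] More generally, let $\cX_1,\cX_2$ be admissible, acting on $x$ and $y$ respectively. For $x\ne y$ and $u=\Theta(y,x)$,
\[
\big|\cX_1^x\cX_2^y\,\Theta(y,x)-(\cY_1\overline\cY_2\,\id)(u)\big|\le C\|u\|^{r-|\cX_1|-|\cX_2|}\omega(\|u\|).
\]
\item[(iv)] $C^{-1}d(x,y)\le\|\Theta(y,x)\|\le C\,d(x,y)$.
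\item[(v)] Under $u=\Theta_y(x)$ we have $dx=c(y)\big(1+O(\omega(\|u\|))\big)du$. Here $c=|\det\bX|$ is bounded away from $0$ and $\infty$, and $|c(x)-c(y)|\le C\omega(d(x,y))$.
\end{itemize}
Recall that $\omega(t)=t^\alpha$ if $\alpha>0$, and that $\omega(t)\to0$ as $t\to0$ in all cases.
\end{theorem}

\begin{proof}
Choose a symmetric $K\in C_0^\infty(G\times G)$, $K\ge0$, such that
\begin{align*}
K(a,b)&=1\quad\text{if }\|a\|,\|b\|\le3c_0\text{ and }\|a^{-1}\circ b\|\ge1/(4c_0),\\
K(a,b)&=0\quad\text{unless }\|a\|,\|b\|\le4c_0\text{ and }\|a^{-1}\circ b\|\ge1/(8c_0).
\end{align*}
Let $U$ be a small Euclidean ball. For each small dyadic $\delta$ choose a maximal subset of $U$ which is $\delta$-separated for $d$. For each pair $\nu=(z,\delta)$ with $z$ in this subset, let $\theta_\nu$ be given by Lemma~\ref{l:chart} with $M=6c_0^2$. On $B(z,M\delta)^2$ put
\[
\Theta_\nu(y,x)=\theta_\nu(y)^{-1}\circ\theta_\nu(x),\qquad K_\nu(y,x)=K\big(D_{1/\delta}\theta_\nu(y),D_{1/\delta}\theta_\nu(x)\big).
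\]
By (\ref{e:ch1}), $\|\theta_\nu(x)\|=\|\Lambda(z,x)\|+o(\delta)$ and $\|\Theta_\nu\|=\|\Lambda\|+o(\delta)$. So by (\ref{e:Lam}), $K_\nu$ has compact support in $B(z,M\delta)^2$, and $d(x,y)\simeq\delta$ on the support. We extend $K_\nu$ by zero.

If $\delta/2<d(x,y)\le\delta$ and $d(z,y)\le\delta$, then $K_\nu(y,x)=1$. Hence $\sum K_\nu\ge1$ on $U\times U$ off the diagonal. The supports have bounded overlap, since $|B(z,\delta)|\simeq\delta^Q$. Define $\Theta(x,x)=0$ and, for $x\ne y$,
\[
\Theta=\sum_\nu\chi_\nu\Theta_\nu,\qquad \chi_\nu=K_\nu\Big/\sum_\mu K_\mu .
\]
Each $\chi_\nu$ is symmetric and each $\Theta_\nu$ is antisymmetric, so $\Theta$ is antisymmetric. By (\ref{e:ch1}),
\begin{equation}\label{e:ThLam}
\Theta(y,x)=\Lambda(y,x)+O\big(\eta(d(x,y))\big),
\end{equation}
which proves (iv).

Let $\mathcal D=\cX_1^x\cX_2^y$ and $k=|\cX_1|+|\cX_2|$. On the group, $\cY_1^b\cY_2^a(a^{-1}\circ b)=(\cY_1\overline\cY_2\id)(a^{-1}\circ b)$. The chain rule expresses $\mathcal D\Theta_\nu$ as a polynomial in admissible derivatives of $\theta_\nu(x)$ and $\theta_\nu(y)$ of weight at most $k$. These are bounded, by (\ref{e:ch2}). Replacing them by their main terms gives the group expression. Thus, on the support of $\chi_\nu$,
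\[
\mathcal D\Theta_\nu=(\cY_1\overline\cY_2\id)(\Theta)+O(\delta^{-k}\eta).
\]
In particular $\mathcal D(\Theta_\nu-\Theta_\mu)=O(\delta^{-k}\eta)$ where two supports meet. By (\ref{e:ch2}) and homogeneity, $\delta^{|\cX|}\cX(D_{1/\delta}\theta_\nu)$ is bounded, so $\mathcal D\chi_\nu=O(\delta^{-k})$. Near a point where $\chi_\mu>0$, write $\Theta=\Theta_\mu+\sum\chi_\nu(\Theta_\nu-\Theta_\mu)$. The Leibniz rule gives (iii).

The map $\Theta$ is continuous, and it is $C^1$ off the diagonal. By (iii) for commutators,
\begin{equation}\label{e:dTheta}
\nabla_x\Theta(y,x)\,\bX(x)=\Id+O\big(\omega(d(x,y))\big).
\end{equation}
So $\nabla_x\Theta$, and by antisymmetry $\nabla_y\Theta$, extend continuously to the diagonal. Hence $\Theta\in C^1(U\times U)$. If $U$ is small, $\nabla_x\Theta$ is close to the constant $\bX(x_0)^{-1}$, and (i) follows. The coefficients of $R_{y,[I]}$ are the components of $(X_{[I]}\Theta_y)\circ\Theta_y^{-1}-Y_{[I]}\id$, so (ii) follows from (iii). Finally, (v) follows from (\ref{e:dTheta}), (\ref{e:jac}) and (\ref{e:onto}).
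\end{proof}

\begin{remark}\label{r:trade}
Property (ii) forces $\nabla_x\Theta(y,y)=\bX(y)^{-1}$. For $\alpha=0$ this is in general only continuous, so the class $C^1$ in (i) is optimal. If an antisymmetric map with this derivative were uniformly $C^2$ in $x$, Taylor's formula would give $(\bX(x)^{-1}-\bX(y)^{-1})(x-y)=O(|x-y|^2)$. This fails for $X_1=\partial_{x_1}$, $X_0=(1+|x_2|^\alpha)\partial_{x_2}$, $0<\alpha<1$, which satisfy the hypothesis of \cite{BBP} with $r=2$.
\end{remark}

\subsection{Optimality of the exponent $1-1/r$}

Theorems~\ref{t:lift} and \ref{t:approx}, like the theorem of \cite{BBP}, imply the following qualitative statement.
\begin{itemize}
\item[$(*)$] Near $(x_0,0)\in\R^N$ there are continuous fields $\widetilde X_{[I]}$ projecting onto the $X_{[I]}$, and a $C^1$ chart $\theta$ centered at $(x_0,0)$ with values in $G$, such that $\delta^{|I|}(D_{1/\delta}\circ\theta)_*\widetilde X_{[I]}\to Y_{[I]}$ locally uniformly as $\delta\to0$, for $|I|\le r$.
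\end{itemize}

\begin{theorem}\label{t:sharp}
Let $r\ge2$ and $0<a<1-1/r$. There are fields $X_1,X_2$ on $\R^3$ for which $(*)$ fails at $0$, although $X_1\in C^{0,a}$ and all of (H), apart from the regularity of $X_1$, holds with $\kappa=1/r$ and some $\alpha>0$.
\end{theorem}

\begin{proof}
Choose $\sigma$ with $1/r<\sigma<\min(1-a,1/(r-1))$, and let
\[
X_1=\partial_{x_1}+|z|^{1-\sigma}\partial_z,\qquad X_2=\partial_{x_2}+(\operatorname{sgn}z)^{r-1}|z|^{(r-1)\sigma}\partial_z .
\]
For continuous coefficients in $W^{1,1}_{\rm loc}$, the mollified brackets converge in $L^1_{\rm loc}$ to the pointwise bracket. Consider a commutator of weight $k\le r$ containing $X_2$ exactly $l\ge1$ times. By induction, its $\partial_z$ coefficient is a constant multiple of $|z|^\gamma$ or of $\operatorname{sgn}z\,|z|^\gamma$, where
\[
\gamma=(r-k)\sigma+(l-1)(r\sigma-1).
\]
This exponent vanishes only if $k=r$ and $l=1$. Each bracket with $X_1$ reverses the parity of the coefficient, so in that case the coefficient is constant. Explicitly,
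\[
(\operatorname{ad}X_1)^{r-1}X_2=\prod_{j=2}^r(j\sigma-1)\,\partial_z\ne0 .
\]
The stated part of (H) follows, with $\alpha=\beta=r\sigma-1$.

Suppose that $(*)$ holds. The field $X_1$ has the two integral curves $(t,0,0)$ and $(t,0,(\sigma t)^{1/\sigma})$. By Peano's theorem they lift to integral curves of $\widetilde X_1$ from the origin. In the chart $D_{1/\delta}\circ\theta$, their positions at time $\delta$ both tend to $e_1$, since $Y_1$ has unique integral curves. The segment joining these positions in the chart is therefore an admissible curve with controls $|a_I|=o(\delta^{|I|})$.

Along its projection, $z$ passes from $0$ to $(\sigma\delta)^{1/\sigma}$ in unit time. Every commutator, $X_1$ included, has exponent $\gamma\ge0$ with $k\sigma+\gamma\ge1$. So as long as $|z|\le(\sigma\delta)^{1/\sigma}$,
\[
|z'|\le o(1)\sum\delta^{k+\gamma/\sigma}=o(\delta^{1/\sigma}).
\]
This is a contradiction.
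\end{proof}

\section{$L^p$ estimates for nonsmooth H\"ormander's operators}

\begin{theorem}\label{t:Lp}
Let all the $X_i$ be locally Lipschitz and satisfy (H) with $\alpha>0$. For $1<p<\infty$ and $\Omega'\Subset\Omega$ there is $C$ such that, for all $f\in C_0^\infty(\Omega')$,
\[
\|f\|_*:=\sum_{0\le|I|\le2}\|X_If\|_p\le C\big(\|Lf\|_p+\|f\|_p\big).
\]
\end{theorem}

\begin{proof}
Write $Xf=(X_1f,\dots,X_nf)$. The flows of the $X_i$ are bi-Lipschitz, so composition with them is bounded on $L^p$. Taylor's formula along these flows gives
\begin{equation}\label{e:interp}
\|Xf\|_p\le\epsilon\|f\|_*+C_\epsilon\|f\|_p\qquad(\epsilon>0).
\end{equation}
With a partition of unity, this reduces the theorem to functions of small support. Applying the result for the lifted fields to $f(x)\varphi(t)$, with $\varphi$ a fixed cutoff, and using (\ref{e:interp}) again, we may assume that the fields are free.

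So let $f$ be supported in a fixed compact subset of the set $U$ of Theorem~\ref{t:approx}. We may assume $Q\ge3$, since otherwise $L=X_1^2$. Let $\Theta_i$ be the $e_i$-component of $\Theta$, let $\av$ denote the mean value, and put
\begin{gather*}
g_x(y)=f(y)-f(x)-\sum_{i=1}^nX_if(x)\,\Theta_i(x,y),\\
\cN=\|Xf\|_p+\sup_t\Big\|\av_{B(x,t)}\big(t^{-2}|g_x|+t^{-1}|Xg_x|\big)\Big\|_{L^p(dx)},\\
\cN_0=\sup_{t,\pm}\,t^{-1}\|Xf\circ\exp(\pm t^2X_0)-Xf\|_p .
\end{gather*}
The suprema are over $0<t\le t_1$ and $0<t\le Ct_1$ respectively, with $t_1$ small and fixed. We have $\cN_0<\infty$ because $Xf$ is Lipschitz; without drift, $\cN_0=0$. By Theorem~\ref{t:approx}(iii), for $0<d(x,y)\le Ct$,
\begin{equation}\label{e:gx}
\begin{aligned}
Xg_x(y)&=Xf(y)-Xf(x)+O(t|Xf(x)|),\\
Lg_x(y)&=Lf(y)+O(t^\alpha|Xf(x)|).
\end{aligned}
\end{equation}

\emph{1. Taylor expansions.} Section 1 applies with $\kappa=0$, with $W_i=X_i^\varepsilon$ for all $i$, and with arbitrarily small $\varepsilon$. The constants are uniform, and by Lemma~\ref{l:path} such changes move $F_t$ by $O(\eta(t))$. Let $\varepsilon\to0$, so that $\Phi=F_t(\cdot,u)$ becomes a composition of boundedly many exact flows. From (\ref{e:Lam2}), (\ref{e:ThLam}), (\ref{e:jac}) and (\ref{e:onto}) we retain, for $\|u\|\le Ct$ and continuous $h\ge0$,
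\[
\Theta(x,F_t(x,u))=u+O(t^{r+\alpha}),\qquad \av_{B(x,t)}h\le C\av_{\|u\|\le Ct}h(F_t(x,u)).
\]
Taylor's formula along each flow in turn gives
\begin{gather*}
\Big\|f\circ\Phi-f-\sum_{i=1}^nu_iX_if\Big\|_p+t\|Xf\circ\Phi-Xf\|_p\le Ct^2(\|f\|_*+\cN_0),\\
\Big\|f\circ\Phi-\sum_{0\le|J|\le2}(\exp u)_JX_Jf\Big\|_p=o(t^2).
\end{gather*}
In the second line $f$ is fixed, and we use that $Xf$ is Lipschitz and that the flows act continuously on $L^p$. Averaging in $u$, we obtain
\begin{gather}
\cN\le C(\|f\|_*+\cN_0),\label{e:N}\\
\Big\|\av_{B(x,t)}\Big|g_x-\sum_{|J|=2}(\exp\Theta_x)_JX_Jf(x)\Big|\Big\|_{L^p(dx)}=o(t^2).\label{e:N2}
\end{gather}

\emph{2. Kernels on the group.} Let $\mathcal L=\sum Y_i^2+Y_0$. By \cite[Thm.~2.1]{F}, since $Q>2$, there is $\Gamma$, smooth off $0$ and homogeneous of degree $2-Q$, with $\mathcal L^*\Gamma=\boldsymbol\delta$, the Dirac mass at $0$. For $|I|\in\{1,2\}$, let $\mathcal Z_I$ be the right invariant homogeneous operator with $\langle\mathcal Z_I\boldsymbol\delta,h\rangle=Y_Ih(0)$. Let $\chi$ be a cutoff equal to $1$ near $0$, and define functions in $C_0^\infty(G\setminus\{0\})$ by
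\[
\psi_I=\mathcal Z_I\big(\boldsymbol\delta-\mathcal L^*(\chi\Gamma)\big),\qquad k_I=\mathcal Z_I\big((\chi-\chi\circ D_2)\Gamma\big).
\]
Write $\phi_t=t^{-Q}\phi\circ D_{1/t}$. The operator $\mathcal Z_I$ commutes with $\mathcal L^*$, and its transpose annihilates constants. Hence, for polynomials $P$ of degree at most $2$,
\begin{equation}\label{e:ker}
2^{|I|}(\psi_I)_{1/2}-\psi_I=\mathcal L^*k_I,\qquad \int k_I=0,\qquad \int\psi_IP=Y_IP(0).
\end{equation}
Put
\[
T_t^\phi h(x)=\frac1{c(x)}\int\phi_t(\Theta(x,y))h(y)\,dy,\qquad A_t^I(x)=t^{-|I|}T_t^{\psi_I}g_x(x).
\]
As $t\to0$, $A_t^I\to0$ in $L^p$ if $|I|=1$, since $\cN<\infty$. If $|I|=2$, then $A_t^I\to X_If$ in $L^p$, by (\ref{e:N2}), (\ref{e:exp}), (\ref{e:ker}) and Theorem~\ref{t:approx}(v).

Let $K(y)=(k_I)_t(\Theta(x,y))$. Theorem~\ref{t:approx}(iii) gives, for $|J|\le2$,
\[
X_JK=t^{-|J|}(Y_Jk_I)_t\circ\Theta_x+O(t^{\alpha-|J|-Q}).
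\]
Integrate by parts in $\int K\,Lg_x$, leaving each term as it is once it contains a bounded factor $\operatorname{div}X_i$. The result is
\[
T_t^{k_I}Lg_x(x)=t^{-2}T_t^{\mathcal L^*k_I}g_x(x)+O\big(\av_{B(x,Ct)}(t^{\alpha-2}|g_x|+|Xg_x|)\big).
\]
With (\ref{e:gx}) and (\ref{e:ker}), this yields for small $t$
\begin{equation}\label{e:step}
\big\|A^I_{t/2}-A^I_t-t^{2-|I|}T_t^{k_I}Lf\big\|_p\le Ct^{2-|I|+\alpha}\cN .
\end{equation}

\emph{3. The drift.} We show that $\cN\le C\|f\|_*$. Without drift this is (\ref{e:N}). Summing (\ref{e:step}) for $I=(i)$, $i\ge1$, gives
\begin{equation}\label{e:Ai}
\|A^i_\tau\|_p\le C\tau(\|f\|_*+\tau^\alpha\cN).
\end{equation}
Let $x'=\exp(\pm t^2X_0)x$, $\Delta=Xf(x')-Xf(x)$ and $\tau=Mt$, with $M$ large and $\tau$ small. Constants in this step are independent of $M$. Since $\Theta$ is Lipschitz,
\[
g_x-g_{x'}=\sum_j\Delta_j\Theta_j(x',\cdot)+O(e(x)),
\]
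where $e(x)=|f(x')-f(x)|+t^2|Xf(x)|$ satisfies $\|e\|_p\le Ct^2\|f\|_*$. Apply $\tau^{-1}T_\tau^{\psi_i}$ and evaluate at $x'$. By (\ref{e:ker}),
\[
\tau^{-1}T^{\psi_i}_\tau g_x(x')-A^i_\tau(x')=\Delta_i+O(\tau^\alpha|\Delta|+e/\tau).
\]
Theorem~\ref{t:approx}(iii), now in the first variable of $\Theta$, bounds the $X_0$-derivative of $(\psi_i)_\tau(\Theta(\cdot,y))$ by $C\tau^{-2-Q}$. Hence
\[
|T^{\psi_i}_\tau g_x(x')-T^{\psi_i}_\tau g_x(x)|\le C(M^{-2}+\tau^\alpha)\av_{B(x,C\tau)}|g_x| .
\]
Combining these estimates with (\ref{e:Ai}), we get
\[
t^{-1}\|\Delta\|_p\le CM\|f\|_*+C(M^{-1}+M\tau^\alpha)\cN .
\]
Given $\epsilon>0$, choose $M$, and then $t_\epsilon$, so that the coefficient of $\cN$ is at most $\epsilon$ for $t\le t_\epsilon$. For $t>t_\epsilon$ use $\|\Delta\|_p\le C\|Xf\|_p$. Thus $\cN_0\le\epsilon\cN+C_\epsilon\|f\|_*$, and (\ref{e:N}) gives the claim.

\emph{4. Singular integrals.} Let $|I|=2$, and let $\zeta\in C_0^\infty(U)$ equal $1$ near the compact set which contains the support of $f$. The kernel $\zeta(x)(k_I)_t(\Theta(x,y))\zeta(y)$ is supported where $d(x,y)\le Ct$, and is $O(t^{-Q})$. By Theorem~\ref{t:approx}, it is $d$-Lipschitz in each variable with constant $Ct^{-Q-1}$. Its integral in each variable is $O(t^\alpha)$, by $\int k_I=0$, property (v), and antisymmetry.

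By Schur's test, the corresponding operators $V_t$ satisfy
\[
\|V_tV_\tau^*\|_{2\to2}+\|V_t^*V_\tau\|_{2\to2}\le C(\tau/t)^\alpha\qquad(\tau\le t).
\]
By the Cotlar--Stein lemma, the finite sums $\sum_jV_{2^{-j}t_0}$ are uniformly bounded on $L^2$. Their kernels are $O(d(x,y)^{-Q})$, with Lipschitz bounds $O(d(x,y)^{-Q-1})$ in each variable away from the diagonal. Since $|B(x,t)|\simeq t^Q$, operators with these two properties are uniformly bounded on $L^p$. This is the Calder\'on--Zygmund theorem \cite[Ch.~III]{CW}, in its local form \cite{BZ}.

Summing (\ref{e:step}) over $t=2^{-j}t_0$, $j\ge0$, we find
\[
\|X_If\|_p\le\|A^I_{t_0}\|_p+C\|Lf\|_p+Ct_0^\alpha\|f\|_* ,
\]
with $C$ independent of $t_0$. Also $\|A^I_{t_0}\|_p\le Ct_0^{-2}(\|f\|_p+\|Xf\|_p)$. Choosing $t_0$ small and applying (\ref{e:interp}) completes the proof.
\end{proof}

\end{document}
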